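\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\title{Tensor product surfaces and graded syzygies of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nonum}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Z{\mathcal{Z}}
\def\G{\mathcal{G}}
\def\m{\mathfrak{m}}
\def\e{\mathbf{e}}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\bideg}{bideg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\red}{red}
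\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
Let $X_U\subseteq\P^3$ be a tensor product surface of bidegree $(a,b)$ whose ideal $I_U$ has a syzygy $S$ of bidegree $(0,n)$. Weaver showed that if there are no basepoints and $b\geq 2n-1$, then $S$ and at most three further syzygies give a square matrix whose determinant is a power of the implicit equation. We construct such a matrix from $S$ for all $a,b,n$ and every finite base locus, with an explicit linear factor for each basepoint. We also find the exact range of $b$ in which Weaver's syzygies suffice. Outside this range no fixed number of syzygies is enough, and we determine the worst case up to a constant factor for all $n\leq 2b$. For $n\leq b$ it has order $1+\log\frac{b+1}{b-n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{implicitization problem} asks for the equations of a variety that is given by a parameterization. For surfaces in $\P^3$ it arises throughout geometric modeling, and since the work of Sederberg and Chen \cite{SC95} a standard approach has been to assemble syzygies of the parameterization into a matrix and take its determinant. One then wants to know which syzygies to use, and how few will do.

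We study these questions for \textit{tensor product surfaces}. Let $\K$ be an algebraically closed field and let $R=\K[s,t,u,v]$, where $s,t$ have bidegree $(1,0)$ and $u,v$ have bidegree $(0,1)$. A four-dimensional subspace $U\subseteq R_{a,b}$ generates an ideal $I_U$ and defines a map $\phi_U:\P^1\times\P^1\dashrightarrow\P^3$. We assume that its closed image is a surface $X_U=V(F)$, and we put $\nu=(2a-1,b-1)$. When $U$ is basepoint free, the syzygies of bidegree $\nu$ give a $2ab\times 2ab$ matrix with determinant $F^{\deg\phi_U}$. This matrix goes back to Dixon \cite{Dixon09}, and it is the first differential in the strand $\Z_\nu$ of the approximation complex \cite{Botbol11}.

Motivated by \cite{SSV14}, Duarte and Schenck \cite{DS16} found that a syzygy of bidegree $(0,1)$ produces two more, and that these three account for the whole matrix. Weaver treated bidegree $(0,2)$ in \cite{Weaver25} and bidegree $(0,n)$ in \cite{Weaver26}. The main theorem of \cite{Weaver26} assumes that $U$ is basepoint free and that $b\geq 2n-1$. It states that a syzygy $S$ of least bidegree $(0,n)$ generates the strand together with two or three others. Whether the construction survives basepoints is asked in \cite[Question 7.1]{Weaver26}. It is also noted there that the argument does not reach the range $b\geq n+1$ proposed in \cite[6.4]{Weaver25}.

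When there are basepoints, the matrix of all syzygies of bidegree $\nu$ is no longer square. One then uses the determinant of a complex \cite{Botbol11}, which acquires linear factors at basepoints that need three local generators \cite{BCJ09}. Other methods treat generic basepoints \cite{Duarte17}, or use residual resultants \cite{DS20} or quadratic relations \cite{BC21}. Recently Chen and Wang \cite{CW26} handled arbitrary basepoints by means of linear and quadratic relations with coefficients in an auxiliary ideal. They obtain $F^{\deg\phi_U}$ as a greatest common divisor of minors, and as a single determinant under further conditions.

In this article we remove both hypotheses of \cite{Weaver26}, and we determine what happens to the number of syzygies. Let $0\leq\mu_1\leq\mu_2\leq\mu_3$ be the degrees of a basis of the relations among the four entries of $S$, so that $\mu_1+\mu_2+\mu_3=n$. Put
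\[
\theta(b,n)=\begin{cases}
1+\log_2\dfrac{b+1}{b-n+1}&\text{if } n\leq b,\\[1.5ex]
1+\log_2(n+1)+(n-b)&\text{if } n\geq b.
\end{cases}
\]
The following statement collects Theorems \ref{thm-det}, \ref{thm-explicit}, \ref{thm-upper}, \ref{thm-threshold} and \ref{thm-lower}.

\begin{thm-nonum}
Assume that $U\subseteq R_{a,b}$ has at most finitely many basepoints, and that $I_U$ has a syzygy $S$ of bidegree $(0,n)$ whose entries have no common factor. Then $S$ determines, by an explicit formula, a $2ab$-dimensional space $N_\nu$ of syzygies of bidegree $\nu$. It contains all of them if $U$ is basepoint free.
\begin{enumerate}
\item[(i)] For all $a,b,n$, the $2ab\times 2ab$ matrix of $N_\nu$ has determinant
\[
F^{\deg\phi_U}\prod_x L_x^{e_x}.
\]
Here $x$ runs over the basepoints, $e_x$ is the Hilbert--Samuel multiplicity of $I_U$ at $x$, and $L_x$ is the linear form with coefficient vector $S(x)$.

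\item[(ii)] If $b\geq 2n-1-\mu_1$, then $N_\nu$ is generated by $S$ and one syzygy of bidegree $(a,b-n+\mu_i)$ for each $i$ with $\mu_i<n$. The bound is sharp for every $a$ and $S$: if $n\leq b<2n-1-\mu_1$, then the general $U$ with syzygy $S$ is basepoint free and needs more syzygies than this.

\item[(iii)] For all $a,b,n$, the space $N_\nu$ is generated by $S$ and at most $105\,\theta(b,n)$ further syzygies. Whenever $n\leq 2b$, there are $a$ and a basepoint free $U$ for which at least $\theta(b,n)/5$ further syzygies are needed.
\end{enumerate}
\end{thm-nonum}

The subspace $V$ of \cite{Weaver26} has dimension $4-\#\{i:\mu_i=0\}$. Thus (i) and (ii) contain all three cases of the main theorem there, and they answer \cite[Question 7.1]{Weaver26} with no condition on the type or position of the basepoints. The factor $\prod L_x^{e_x}$ is a resultant of two binary forms, so it can be divided out without locating the basepoints. We prove the determinant formula for a syzygy of \textit{any} bidegree that vanishes at no basepoint. The syzygies in (ii) are given in closed form, whereas those in (iii) involve general choices. We have not tried to optimize the constants in (iii).

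The article is arranged as follows. Section \ref{sec-prelim} fixes notation and records two tools. The determinant formula is proved in Section \ref{sec-det}, and the explicit construction occupies Section \ref{sec-graded}. Sections \ref{sec-upper} and \ref{sec-lower} bound the number of syzygies from above and from below. Section \ref{sec-questions} lists what remains open.

\section{Preliminaries}\label{sec-prelim}

Throughout, $a,b\geq1$, $Y=\P^1\times\P^1$ and $A=\K[u,v]$. We write $p=(p_0,\ldots,p_3)$ for a basis of $U$ and $y=(y_0,\ldots,y_3)$ for the coordinates of $\P^3$. Vectors are columns, bidegrees are compared componentwise, and formulas involving $F$ or $L_x$ hold up to a nonzero scalar.

\subsection{Syzygy matrices}
A syzygy of bidegree $(i,j)$ is a vector $T\in R_{i,j}^4$ with $T\cdot p=0$. Given a basis of a space of syzygies of bidegree $\nu$, expand each $T\cdot y$ in the $2ab$ monomials of $R_\nu$. The coefficients are linear forms in $y$, and they make up the columns of the \textit{matrix} of the space. The matrix of $\syz(I_U)_\nu$ represents the first differential of $\Z_\nu$. We say that bihomogeneous syzygies $T_1,\ldots,T_r$ \textit{generate} the space $\langle T_1,\ldots,T_r\rangle_\nu$, the part in bidegree $\nu$ of the $R$-module they span.

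\subsection{Cohomology}
By the K\"unneth formula, $\O_Y(i,j)$ has no cohomology if $i=-1$ or $j=-1$, no higher cohomology if $i,j\geq-1$, and no $H^0$ or $H^1$ if $i,j<0$. We use Beilinson's spectral sequence in the following form.

\begin{lemma}[{\cite{Beilinson78}}]\label{lem-beilinson}
Let $\rho:W\to\P^3$ be a morphism from a projective scheme, and let $\G$ be a line bundle on $W$. Write $\G(k)=\G\otimes\rho^*\O(k)$. There is a spectral sequence
\[
E_1^{-i,j}=H^j(W,\G(-i))\otimes\Omega^i_{\P^3}(i)\ \Longrightarrow\ R^{j-i}\rho_*\G\qquad(0\leq i\leq3),
\]
whose edge map $E_1^{0,0}\to\rho_*\G$ is evaluation of sections.
\end{lemma}

Indeed, the Koszul resolution of the diagonal of $\P^3$ pulls back to a resolution of the graph of $\rho$ in $W\times\P^3$. One tensors it with $\G$ and pushes forward.

\subsection{Maps of maximal rank}
The next observation is classical; compare \cite{Flanders62}.

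\begin{lemma}\label{lem-rank}
Let $\mathcal{L}$ be a vector space of linear maps $P\to Q$ between finite-dimensional spaces. If $\beta\in\mathcal{L}$ has the largest rank occurring in $\mathcal{L}$, then $\beta'(\ker\beta)\subseteq\im\beta$ for all $\beta'\in\mathcal{L}$.
\end{lemma}

\begin{proof}
Let $\beta f_1,\ldots,\beta f_r$ be a basis of $\im\beta$, and suppose that $\beta f=0$ and $\beta'f\notin\im\beta$. The vectors $(\beta+c\beta')f_1,\ldots,(\beta+c\beta')f_r,\beta'f$ are independent for $c=0$, hence for general $c\in\K$. For $c\neq0$ they all lie in the image of $\beta+c\beta'$, a contradiction.
\end{proof}

\section{The determinant associated to a syzygy}\label{sec-det}

In this section $S$ need not be singly graded.

\begin{set}\label{set-general}
Assume that $p_0,\ldots,p_3$ have no common factor and that $X_U=V(F)$ is a surface. Let $Z\subseteq Y$ be the finite set of basepoints, and let $e_x$ be the Hilbert--Samuel multiplicity of $I_U\O_{Y,x}$ for $x\in Z$. Let $S$ be a bihomogeneous syzygy with $S(x)\neq0$ for all $x\in Z$, and put $L_x=S(x)\cdot y$. Let $N\subseteq\syz(I_U)$ be the bigraded module of syzygies which, at every $x\in Z$, lie in the $\O_{Y,x}$-span of $S$ and the Koszul syzygies of $p$.
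\end{set}

If $Z$ is empty, then $N=\syz(I_U)$. Let $W\subseteq Y\times\P^3$ be the subscheme defined by $S\cdot y$ and the minors $p_iy_j-p_jy_i$, with projections $\pi:W\to Y$ and $\rho:W\to\P^3$. Over $Y\setminus Z$ it is the graph of $\phi_U$. Its irreducible components are therefore the closure of this graph and the planes $\{x\}\times V(L_x)$ for $x\in Z$.

\begin{prop}\label{prop-W}
In Setting \ref{set-general}, the following hold.
\begin{enumerate}
\item[(a)] For $k=0,1,2$ we have $\pi_*\O_W(-k)\cong\O_Y(-ka,-kb)$, and the higher direct images vanish.
\item[(b)] A bihomogeneous vector $T\in R^4$ lies in $N$ if and only if $T\cdot y$ vanishes on $W$.
\item[(c)] The multiplicity of $W$ along $\{x\}\times V(L_x)$ is $e_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x\in Z$ and let $(B,\m)=\O_{Y,x}$. Choose an invertible matrix over $B$ with first row $S$. It takes $y$ to new coordinates $(z_0,\ldots,z_3)$ with $z_0=S\cdot y$, and it takes $p$ to a vector $(0,\alpha_1,\alpha_2,\alpha_3)$. The base change $W_B$ is the subscheme of $\P^2_B=V(z_0)$ defined by the minors $\alpha_iz_j-\alpha_jz_i$. These generate an ideal of height two in $B[z_1,z_2,z_3]$: away from $\m$ it is locally generated by two independent linear forms, and $\m$ itself has height two. The Hilbert--Burch theorem \cite[20.15]{Eisenbud} gives a resolution on $\P^2_B$
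\begin{equation}\label{eq-HB}
0\longrightarrow\O(-1)\oplus\O(-2)\xrightarrow{[\alpha\,|\,z]}\O(-1)^3\longrightarrow\O\longrightarrow\O_{W_B}\longrightarrow0.
\end{equation}

Twist it by $\O(-k)$. For $k=0$, the only cohomology of the three locally free terms is $H^0(\O)=B$. For $k=1$, it is $H^2(\O(-3))\cong B$ in the leftmost term. For $k=2$, it is the map
\[
H^2(\O(-3))\oplus H^2(\O(-4))\longrightarrow H^2(\O(-3))^3,
\]
which is an isomorphism on the second summand. In each case $H^0(\O_{W_B}(-k))\cong B$ and the higher cohomology vanishes. So $\pi_*\O_W(-k)$ is a line bundle which agrees with $\O_Y(-ka,-kb)$ outside a finite set. Since $Y$ is a smooth surface, (a) follows.

Twisting \eqref{eq-HB} by $\O(1)$ shows that the linear forms vanishing on $W_B$ are exactly the $B$-linear combinations of $z_0$ and the minors. Over $Y\setminus Z$, the vanishing of $T\cdot y$ says that $T$ is a syzygy. This proves (b).

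For (c), set $z_3=1$ and let $B'=B[z_1,z_2]_{\m B[z_1,z_2]}$, a regular local ring of dimension two. The multiplicity is the length of $B'/J$, where $J=(\alpha_1-z_1\alpha_3,\alpha_2-z_2\alpha_3)$. The fiber cone of $(\alpha_1,\alpha_2,\alpha_3)B$ has dimension two, so it defines a proper closed subscheme of $\P^2_\K$. That subscheme misses the generic point $(z_1:z_2:1)$. Hence the generators of $J$ form a system of parameters of the fiber cone of $I_UB'$, and $J$ is a reduction of $I_UB'$. Therefore $B'/J$ has length $e(J)=e(I_UB')=e_x$; see \cite[Chapters 8 and 11]{HS06}.
\end{proof}

The next proof uses the link between linear determinantal representations and the cohomological vanishing that defines Ulrich sheaves \cite{Beauville00,ES03}.

\begin{thm}\label{thm-det}
In Setting \ref{set-general}, we have $\dim N_\nu=2ab$, and the matrix of $N_\nu$ has determinant $F^{\deg\phi_U}\prod_{x\in Z}L_x^{e_x}$.
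\end{thm}

\begin{proof}
Let $\G=\pi^*\O_Y(\nu)$. By Proposition \ref{prop-W}(a), the sheaves $\G$, $\G(-1)$ and $\G(-2)$ have the same cohomology as
\[
\O_Y(2a-1,b-1),\qquad\O_Y(a-1,-1),\qquad\O_Y(-1,-b-1).
\]
The only nonzero group among these is $H^0(\G)=R_\nu$. Since $\Omega^3(3)=\O(-1)$, the only differential that can be nonzero in Lemma \ref{lem-beilinson} is
\[
d:\ H^2(\G(-3))\otimes\O_{\P^3}(-1)\longrightarrow R_\nu\otimes\O_{\P^3}.
\]
The abutment vanishes in negative degrees, so $d$ is injective with cokernel $\rho_*\G$. This cokernel is supported on a surface, so $d$ is a square matrix of size $2ab$. Twist by $\O(1)$ and take global sections. We find that the columns of $d$ form a basis of the kernel of $R_\nu\otimes\K[y]_1\to H^0(\G(1))$, which is $N_\nu$ by Proposition \ref{prop-W}(b).

The order of $\det d$ along a prime divisor of $\P^3$ is the length of $\rho_*\G$ at its generic point. The map $\rho$ is finite over a neighborhood of that point, because $\dim W=2$. Hence the divisor of $\det d$ is the cycle $\rho_*[W]$. By Proposition \ref{prop-W}(c), this is $(\deg\phi_U)[X_U]+\sum e_x[V(L_x)]$.
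\end{proof}

\section{Singly graded syzygies}\label{sec-graded}

The remaining sections take place in the following setting.

\begin{set}\label{set-graded}
In Setting \ref{set-general}, assume that $S=(g_0,\ldots,g_3)$ with $g_i\in A_n$ and $n\geq1$, and that the $g_i$ have no common factor. Number the coordinates so that $g_0(1,0)\neq0$.
\end{set}

A syzygy of least bidegree $(0,n)$ has no common factor. Such an $S$ vanishes nowhere on $Y$, so Setting \ref{set-graded} places no restriction on the basepoints.

We start from the factorization of $p$ used in \cite{Weaver26}, allowing columns of degree zero so that there are no cases to separate. By the Hilbert--Burch theorem, the relations on $g_0,\ldots,g_3$ have a basis $\psi=[C_1\,|\,C_2\,|\,C_3]$ over $A$, of degrees $0\leq\mu_1\leq\mu_2\leq\mu_3$ with sum $n$, such that $\det[y\,|\,\psi]=S\cdot y$. The kernel of $\psi^\top$ on $R^4$ is $RS$. Since $S\cdot p=0$, we have
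\[
p=\psi\alpha,\qquad\alpha=(\alpha_1,\alpha_2,\alpha_3),\quad\alpha_i\in R_{a,b-\mu_i}.
\]
Let $G$ be the free $R$-module with basis $\e_1,\e_2,\e_3$, where $\e_i$ has bidegree $(a,b-n+\mu_i)$. Thus $G_\nu=\bigoplus R_{a-1,n-\mu_i-1}\e_i$ has dimension $2an$. Using the cross product, define the bigraded module
\[
E=\{(T,h)\in R^4\oplus G\ :\ \psi^\top T=\alpha\times h\}.
\]
The projection $E\to G$ has kernel $RS$. An element in the preimage of $h$ is called a \textit{lift} of $h$.

\begin{prop}\label{prop-E}
The projection $(T,h)\mapsto T$ maps $E$ into $N$. The map $E_{i,j}\to N_{i,j}$ is bijective if $i=2a-1$, or if $i<2a$ and $j<2b-n$. In particular, if $n\leq b$, it is bijective for all $(i,j)\leq\nu$.
\end{prop}

\begin{proof}
As $S$ vanishes nowhere, $\psi^\top:\O_Y^4\to\bigoplus\O_Y(0,\mu_i)$ is surjective with kernel spanned by $S$. Since $p\cdot w=\alpha\cdot\psi^\top w$, it maps the sheaf spanned by the Koszul syzygies $(p\cdot w)w'-(p\cdot w')w$ onto the sheaf $\mathcal{K}$ spanned by the Koszul syzygies of $\alpha$. Outside $Z$, every syzygy is locally Koszul. Hence $T\in R^4_{i,j}$ lies in $N$ if and only if $\psi^\top T\in H^0(\mathcal{K}(i,j))$.

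The $\alpha_i$ have no common factor, so there is an exact sequence
\[
0\longrightarrow\O_Y(-2a,n-2b)\overset{\alpha}{\longrightarrow}\widetilde{G}\xrightarrow{\ \alpha\times\ }\mathcal{K}\longrightarrow0.
\]
In the stated bidegrees, $\O_Y(i-2a,j+n-2b)$ has no $H^0$ or $H^1$. So $G_{i,j}\to H^0(\mathcal{K}(i,j))$ is bijective.
\end{proof}

Lifts can be found by division in one variable. Set $v=1$, so that $R_{i,j}$ consists of the polynomials in $\K[s,t,u]$ that are homogeneous of degree $i$ in $s,t$ and have degree at most $j$ in $u$. For $T\in\K[s,t,u]^4$, let $\red(T)=T-fS$, where $f$ is the quotient of the entry $T_0$ on division by $g_0$. Choose $\omega\in\K[u]^4$ with $S\cdot\omega=1$, and define $S_i'$ and $S_i$ by
\begin{equation}\label{eq-Si}
S_i'\cdot y=\det[\,\omega\,|\,y\,|\,p\,|\,C_i\,],\qquad S_i=\red(S_i')\qquad(i=1,2,3).
\end{equation}
For $h\in G$, put $\sigma(h)=\red(h_1S_1+h_2S_2+h_3S_3)$.

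\begin{lemma}\label{lem-lift}
An element $h\in G_{i,j}$ has a lift if and only if $\deg_u\sigma(h)_0\leq j$, and then $(\sigma(h),h)\in E_{i,j}$. In particular, $E_{i,j}\to G_{i,j}$ is surjective for $j\geq n-1$.
\end{lemma}

\begin{proof}
Substitute $y=\psi z$ in \eqref{eq-Si}. Since $\det[\omega\,|\,\psi]=1$, we get $S_i'\cdot\psi z=\det[z\,|\,\alpha\,|\,\e_i]$. Hence $\psi^\top S_i=\alpha\times\e_i$ and $\psi^\top\sigma(h)=\alpha\times h$. The $l$th entry of this vector has $u$-degree at most $j+\mu_l$.

Suppose that $\deg_u\sigma(h)_0\leq j<\deg_u\sigma(h)$. The leading coefficient vector of $\sigma(h)$ is then orthogonal to $(1,0,0,0)$ and to each $C_l(1,0)$. This is impossible, since these four vectors have determinant $g_0(1,0)\neq0$. So the condition is sufficient. Conversely, if $(T,h)\in E_{i,j}$, then $T-\sigma(h)$ is a multiple of $S$. Thus $\sigma(h)_0$ is the remainder of $T_0$ modulo $g_0$, and its degree is at most $j$. The last claim holds because $\deg_u\sigma(h)_0<n$.
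\end{proof}

When $b<n$ and $h\in G_\nu$, let $\tau(h)\in\K^{2a(n-b)}$ list the coefficients of $\sigma(h)_0$ at the monomials of $u$-degree $b,\ldots,n-1$.

\begin{thm}\label{thm-explicit}
In Setting \ref{set-graded}, the map $\sigma$ is injective on $G_\nu$, and the following hold.
\begin{enumerate}
\item[(i)] If $b\geq2n-1-\mu_1$, then each $S_i$ defines a syzygy of bidegree $(a,b-n+\mu_i)$. The space $N_\nu$ is generated by $S$ and those $S_i$ with $\mu_i<n$.
\item[(ii)] If $b\geq n$, then $N_\nu=R_{2a-1,b-n-1}S\oplus\sigma(G_\nu)$.
\item[(iii)] If $b<n$, then $\tau$ is surjective and $N_\nu=\sigma(\ker\tau)$.
\end{enumerate}
In each case the resulting $2ab\times2ab$ matrix has determinant $F^{\deg\phi_U}\prod L_x^{e_x}$.
\end{thm}

\begin{proof}
If $\sigma(h)=0$, then $(0,h)\in E_\nu$, so $h=0$ by Proposition \ref{prop-E}. The same proposition identifies $N_\nu/(RS)_\nu$ with the space of elements of $G_\nu$ that have a lift. Now apply Lemma \ref{lem-lift}. In (i), each $\e_i$ lifts to $(S_i,\e_i)$, and the $\e_i$ with $\mu_i<n$ generate $G_\nu$. In (ii), all of $G_\nu$ lifts. In (iii), the elements that lift form $\ker\tau$, and $(RS)_\nu=0$. Theorem \ref{thm-det} gives the determinant. It also gives $\dim\ker\tau=2ab$ in (iii), so $\tau$ is surjective.
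\end{proof}

\begin{rem}
Any lifts of the $\e_i$ may be used in (i). The additional syzygies constructed in \cite{Weaver26} are such lifts, up to sign and order. So the determinant formula applies to the matrices of that paper.
\end{rem}

We next identify the extraneous factor.

\begin{prop}\label{prop-factor}
In Setting \ref{set-graded}, let $c\in A$ be the greatest common divisor of the resultants $\Res_{s,t}(f,f')$ for $f,f'\in U$. Then $\prod_{x\in Z}L_x^{e_x}=\Res_{u,v}(S\cdot y,\,c)$.
\end{prop}

\begin{proof}
Fix $\eta\in\P^1$ and let $Y_\eta=\P^1\times\{\eta\}$. For coprime $f,f'$, the Sylvester matrix presents the direct image of $\O_{V(f,f')}(2a-1,0)$ on the second factor. So the order of $\Res_{s,t}(f,f')$ at $\eta$ is the length of the part of $V(f,f')$ supported on $Y_\eta$.

General $f,f'\in U$ are coprime and generate a reduction of $I_U$ at each basepoint. They have no other common zero on $Y_\eta$, since a general line in $\P^3$ misses $\phi_U(Y_\eta\setminus Z)$. The order is therefore $\sum_{x\in Z\cap Y_\eta}e_x$ for general $f,f'$, and by semicontinuity it is no smaller for any pair. This is then the order of $c$ at $\eta$. The claim follows from the multiplicativity of the resultant.
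\end{proof}

\begin{ex}
Let $p=(-s^2v,\ s^2u-t^2v,\ t^2u,\ stu)$ and $S=(u^2,uv,v^2,0)$, so that $b=1<n=2$. Take $C_1=(0,0,0,1)$, $C_2=(-v,u,0,0)$, $C_3=(0,-v,u,0)$ and $\omega=(0,0,1,0)$. Then \eqref{eq-Si} gives
\[
S_1=(s^2u-t^2,\ s^2,\ 0,\ 0),\qquad S_2=(0,\ 0,\ st,\ -t^2),\qquad S_3=(stu,\ 0,\ 0,\ s^2).
\]
The kernel of $\tau$ has basis $s\e_2$, $t\e_2$, $t\e_1-s\e_3$, $su\e_1+t\e_3$. With rows indexed by $s^3,s^2t,st^2,t^3$, the matrix is
\[
\begin{bmatrix}
0&0&-y_3&-y_2\\
y_2&0&y_1&y_3\\
-y_3&y_2&0&0\\
0&-y_3&-y_0&0
\end{bmatrix},
\]
and its determinant is $F=y_0y_2^3-y_1y_2y_3^2+y_3^4$.
\end{ex}

\begin{ex}
The extraneous factor cannot always be avoided. The vector
\[
p=(t^2v^3,\ t^2uv^2,\ stv^3,\ -s^2v^3-t^2u^3)
\]
parameterizes the cubic $F=y_0^2y_3+y_0y_2^2+y_1^3$ birationally. It has the syzygy $S=(u,-v,0,0)$ and the single basepoint $t=v=0$, so our $12\times12$ determinant is $y_0^9F$. Over $\mathbb{C}$, no square matrix of linear forms has determinant $F$, by a result of Brundu and Logar \cite{BL98}; see also \cite{ABV17}.
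\end{ex}

\section{An upper bound for the number of syzygies}\label{sec-upper}

Throughout this section we assume Setting \ref{set-graded} and put
\[
k=\max\{n-b,0\},\qquad q=\max\{b-n,0\}+1,\qquad\Lambda=q-1+2n+3k,\qquad i_0=\lfloor a/4\rfloor.
\]
Since $E_\nu\cong N_\nu$, it suffices to generate $E_\nu$ by few elements of $E$. We do so in rounds, halving the $u$-degree of the multipliers each time. The module $E$ is the kernel of a map of free modules. So if an element of $E$ is divisible in $R^4\oplus G$ by a nonzero form, the quotient is again in $E$.

\begin{lemma}\label{lem-H}
Let $H(i,j)=\dim E_{\nu-(i,j)}$. For $i\geq0$ and $j\geq-k$ we have $0\leq H(i,j)-H(i,j+1)\leq5a$. If also $i\leq a/2$, then
\[
\Lambda-10(j+k)\leq H(i,j)-H(i+1,j)\leq\Lambda.
\]
\end{lemma}

\begin{proof}
The first difference is the dimension of $E/vE$ in bidegree $\nu-(i,j)$. This module embeds in $(R^4\oplus G)/v(R^4\oplus G)$. Since $g_0(1,0)\neq0$, an element $(T,h)$ of it is determined by $T_0$ and $h$. These range over spaces of dimension at most $2a$ and $3a$.

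The second difference, say $D(i,j)$, is the dimension of $E/sE$ in the same bidegree. This module embeds in a free $\K[t,u,v]$-module, so $D$ is nonincreasing in both arguments. By Lemma \ref{lem-lift},
\[
H(i,-k)=(2a-i)(q-1)+(a-i)(2n+3k)\qquad(0\leq i\leq a).
\]
Hence $D(i,j)\leq D(0,-k)=\Lambda$. Moreover,
\[
(a-i)D(i,j)\geq H(i,j)-H(a,j)\geq H(i,-k)-5a(j+k)-H(a,-k)=(a-i)\Lambda-5a(j+k),
\]
and $a-i\geq a/2$.
\end{proof}

Let $w\geq1$ be an integer. Call a nonzero bihomogeneous form $f$ \textit{$w$-small} if $\bideg f=(i,j)\leq(i_0,w-1)$. For such a form put
\[
E[f]=(fE)_\nu,\qquad\|f\|_w=10(w+k)i+5aj.
\]
Call a subspace $M\subseteq E_\nu$ \textit{$w$-good} if it has the following two properties.
\begin{enumerate}
\item[(G1)] There is a $w$-small form $f_0$ with $E[f_0]\subseteq M$.
\item[(G2)] For each nonconstant $w$-small $f$, there is a $w$-small $f'$ with $f\nmid f'$ and $E[f']\subseteq M+E[f]$.
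\end{enumerate}
Codimensions below are taken in $E_\nu$.

\begin{lemma}\label{lem-good}
If $M$ is $w$-good, then $\codim(M+E[f])\leq\|f\|_w$ for every $w$-small $f$.
\end{lemma}

\begin{proof}
We induct on the total degree of $f$, the constant case being clear. Take $f'$ as in (G2), let $d=\gcd(f,f')$, and let $\bideg(f/d)=(i,j)$. We have $E[f]\cap E[f']=E[ff'/d]$. Writing $H(f)$ for $H(\bideg f)$, Lemma \ref{lem-H} gives
\begin{align*}
\dim\frac{E[d]}{E[f]+E[f']}&=\big(H(d)-H(f)\big)-\big(H(f')-H(ff'/d)\big)\\
&\leq(\Lambda i+5aj)-(\Lambda-10(w+k))\,i=\|f/d\|_w.
\end{align*}
For the second bracket, we raise the first argument of $H$ before the second; the first argument stays at most $2i_0\leq a/2$. As $M+E[f]$ contains $E[f']$ and $d$ is a proper divisor of $f$,
\[
\codim(M+E[f])\leq\codim(M+E[d])+\|f/d\|_w\leq\|d\|_w+\|f/d\|_w=\|f\|_w.\qedhere
\]
\end{proof}

Applying this also to $f_0$, we see that every $2w$-good subspace $M$ satisfies
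\begin{equation}\label{eq-star}
\codim M\leq15aw+\tfrac52ak,\qquad\codim(M+E[f])\leq\|f\|_{2w}\quad\text{for all $w$-small $f$.}
\end{equation}
To \textit{adjoin} a bihomogeneous element $z\in E$ means to replace $M$ by $M+(Rz)_\nu$.

\begin{lemma}\label{lem-round}
If $M$ satisfies \eqref{eq-star}, it can be made $w$-good by adjoining at most $102+20k/w$ elements.
\end{lemma}

\begin{proof}
Let $P=R_{i_0,w-1}$ and $E'=E_{\nu-(i_0,w-1)}$. Then $\dim P\geq aw/4$, and $f'E'=E[f']$ for nonzero $f'\in P$. Choose $z\in E'$ so that multiplication $z:P\to E_\nu/M$ has the largest possible rank, and adjoin it. If the map is injective, then $\codim M$ drops by $\dim P$. By \eqref{eq-star}, this can happen at most $60+10k/w$ times. Once the map has a nonzero element $f_0$ in its kernel, Lemma \ref{lem-rank} shows that the enlarged $M$ contains $E[f_0]$. So (G1) costs at most $61+10k/w$ elements.

Now (G2) holds with $f'=f_0$ for every $f$ that does not divide $f_0$. Up to scalars, only finitely many nonconstant $f$ remain. For each of them, consider multiplication
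\[
z:\ P/(P\cap fR)\longrightarrow E_\nu/(M+E[f]).
\]
A general $z\in E'$ maximizes all of these ranks at once. Adjoin it, and repeat. If $\bideg f=(i,j)$, the source has dimension $wi+(i_0+1)j-ij\geq\max\{wi,aj/4\}$, while the target initially has dimension at most $20wi+10ki+5aj$. So the map for $f$ can be injective at most $40+10k/w$ times. When it is not injective, Lemma \ref{lem-rank} yields $f'\in P\setminus fR$ with $E[f']\subseteq M+E[f]$ for the enlarged $M$. Thus (G2) holds for all $f$ after at most $41+10k/w$ further elements.
\end{proof}

\begin{thm}\label{thm-upper}
In Setting \ref{set-graded}, the space $N_\nu$ is generated by $S$ and at most $105\,\theta(b,n)$ further syzygies.
\end{thm}

\begin{proof}
Note that $\theta(b,n)=1+\log_2(1+n/q)+k$. Begin with $M=(RS)_\nu$, which has codimension at most $2an$. Let $f$ be $w$-small of bidegree $(i,j)$. Then $M\cap E[f]=(fRS)_\nu$ has codimension at least $(q-1)i$ in $M$. By Lemma \ref{lem-H},
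\[
\codim(M+E[f])\leq\Lambda i+5aj-(q-1)i=(2n+3k)i+5aj.
\]
So \eqref{eq-star} holds whenever $w\geq n/7$.

Let $w_0=\lfloor q/2\rfloor+1$, and let $m\geq0$ be least with $2^mw_0\geq n/7$. Then $m\leq\log_2(1+n/q)$. Apply Lemma \ref{lem-round} successively with $w=2^mw_0,\ldots,2w_0,w_0$. After adjoining at most $102(m+1)+40k$ elements, $M$ is $w_0$-good.

Fix $f_0$ as in (G1). For each nonconstant divisor $f$ of $f_0$, taken up to scalars, fix $f'$ as in (G2) and let $d=\gcd(f,f')$. We will adjoin a few more elements so that
\begin{equation}\label{eq-finish}
E[d]\subseteq M+E[f]+E[f']
\end{equation}
for these finitely many pairs. This gives $M+E[f]=M+E[d]$. Descending from $f_0$ through proper divisors, we then get $M=M+E[f_0]=M+E[1]=E_\nu$.

Suppose first that $n\leq b$. The forms $d,f,f'$ have degree at most $w_0-1\leq b-n$ in $u,v$. By Lemma \ref{lem-lift}, the images of $E[d],E[f],E[f']$ in $G_\nu$ are $(dG)_\nu,(fG)_\nu,(f'G)_\nu$. Since $M\supseteq(RS)_\nu$, we may check \eqref{eq-finish} in $G_\nu$, one summand $R_{a-1,c-1}\e_l$ at a time, where $c=n-\mu_l$. If $c\leq q$, then $\e_l$ has a lift, and we adjoin it. If $c>q$, choose $\ell\in A_1$ with no zero on any of the finite schemes $\Gamma=V(f/d,f'/d)$, and adjoin a lift of $\ell^{c-q}\e_l\in G_{a,n-1}$.

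To see that this suffices, note that $\bideg f+\bideg f'\leq(a,q)$. For $\gamma\geq(a-1,q-1)-\bideg d$, the terms of the Koszul resolution of $\O_\Gamma(\gamma)$ therefore have no higher cohomology. So $(R/(f/d,f'/d))_\gamma=H^0(\O_\Gamma(\gamma))$, and multiplication by $\ell$ is bijective in this range. It follows that $dR\subseteq(f,f',\ell^{c-q})$ in bidegree $(a-1,c-1)$. Thus three elements give \eqref{eq-finish}.

Suppose now that $n>b$. Then $w_0=1$, so $f,f'\in\K[s,t]$ have degree at most $i_0$, and the ideals $(d)$ and $(f,f')$ of $\K[s,t]$ agree in degrees at least $2i_0$. Consider the $\K[s,t]$-module $\bigoplus_iE_{i,b-1}$, on which $s,t$ is a regular sequence. With $D$ as in the proof of Lemma \ref{lem-H}, it has $D(0,0)-D(2i_0,0)\leq10k$ minimal generators in degrees $2a-2i_0,\ldots,2a-1$. Adjoin them. Every other generator that contributes to $E_\nu$ is multiplied there by forms of degree at least $2i_0$, so \eqref{eq-finish} holds.

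In either case we have adjoined at most $105(m+1)+50k\leq105\,\theta(b,n)$ elements.
\end{proof}

\section{Lower bounds for the number of syzygies}\label{sec-lower}

All surfaces in this section are basepoint free, and $S$ has least degree among the syzygies of bidegree $(0,j)$. So they satisfy every hypothesis of \cite{Weaver26}, except possibly $b\geq2n-1$. The numbering of the coordinates plays no role here.

\begin{rem}\label{rem-valid}
Given $S$ and $\psi$, let $n\leq b$, and suppose that $\alpha_i\in R_{a,b-\mu_i}$ have no common zero. Then $p=\psi\alpha$ has no zero, so it defines a finite map onto a surface. The proof of Proposition \ref{prop-E} does not use the linear independence of the $p_i$. As $G_{0,j}=0$, it shows that $p$ has no nonzero syzygy of bidegree $(0,j)$ with $j<n$. Hence the $p_i$ are independent and $S$ has least degree.
\end{rem}

We first show that the bound in Theorem \ref{thm-explicit}(i) is exact. Let $r_0=\#\{i:\mu_i<n\}$. This is the number of additional syzygies in \cite{Weaver26}: it equals $2$ if $\dim V=2$, and $3$ otherwise.

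\begin{thm}\label{thm-threshold}
Fix $a\geq1$ and $S\in A_n^4$ with no common factor, and let $n\leq b\leq2n-2-\mu_1$. For general $\alpha$, the space $U$ spanned by the entries of $p=\psi\alpha$ is basepoint free, and $\syz(I_U)_\nu$ is not generated by $S$ and $r_0$ further syzygies of any bidegrees.
\end{thm}

\begin{proof}
Three general sections of globally generated line bundles on $Y$ have no common zero, so Remark \ref{rem-valid} applies. Suppose that $r_0$ further syzygies suffice. We may assume that their bidegrees are at most $\nu$. By Proposition \ref{prop-E} and Lemma \ref{lem-lift}, they give $r_0$ elements of $G'=R\e_1\oplus\cdots\oplus R\e_{r_0}$ which have lifts and generate $G'_\nu=G_\nu$. The values of $G'_\nu$ at any point of $Y$ span $\K^{r_0}$. So the determinant of these elements is a bihomogeneous form without zeros, hence a nonzero constant. They therefore form a basis of $G'$, and $\e_1$ has a lift. This means that
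\begin{equation}\label{eq-solve}
\psi^\top T=(0,\alpha_3,-\alpha_2)
\end{equation}
has a solution $T\in R^4$. Solvability is a linear condition on $\alpha$, so it is enough to find one $\alpha$ for which it fails.

The map $[C_1\,|\,C_2]^\top:\O_{\P^1}^4\to\O(\mu_1)\oplus\O(\mu_2)$ is surjective. So its kernel on $A^4$ has a basis $T',T''$ whose degrees add up to $\mu_1+\mu_2$. The binary forms $f'=C_3\cdot T'$ and $f''=C_3\cdot T''$ have positive degrees with sum $n+\mu_3$. By a dimension count, $(f',f'')$ does not contain $A_j$ for $0\leq j\leq n+\mu_3-2$. Our hypothesis puts $j=b-\mu_2$ in this range. Choose $f\in A_{b-\mu_2}\setminus(f',f'')$. Then \eqref{eq-solve} has no solution when $\alpha_3=0$ and $\alpha_2=t^af$.
\end{proof}

The logarithmic bound comes from a form whose relations vanish to increasing order at one point.

\begin{lemma}\label{lem-hankel}
Let $1\leq c\leq b$, $q=b-c+1$ and $a\geq3c^2$, and put
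\[
\xi=\sum_{j=0}^{c-q-1}s^{j^2}t^{a-j^2}u^{c-1-j}v^{q+j}\in R_{a,b}.
\]
Let $f_1,\ldots,f_r$ be bihomogeneous forms with $f_l\xi\in(u^c,v^c,s^a)$. If the ideal generated by the binary forms $\bar f_l=f_l(0,1,u,v)$ contains $A_{c-1}$, then $2^r\geq(b+1)/q$.
\end{lemma}

\begin{proof}
We may assume that $f_l$ has degree $c-w_l$ in $u,v$, where $1\leq w_1\leq\cdots\leq w_r\leq c$. Fix $l$, put $w=w_l$ and $t=1$, and write $f_l=\sum_jh_j(s)u^jv^{c-w-j}$. For $0\leq i<w-q$, the coefficient of $u^{c-1-i}v^{c+q-w+i}$ in $f_l\xi$ gives
\[
\sum_jh_js^{(i+j)^2}\equiv0\pmod{s^a},\qquad\text{that is,}\qquad\sum_jh_js^{j^2}(s^{2j})^i\equiv0\pmod{s^{a-i^2}}.
\]
Let $0\leq m<w-q$ and $\Phi(X)=\prod_{0\leq j<m}(X-s^{2j})$. Combining the congruences for $i\leq m$, we get
\[
\sum_{j\geq m}h_js^{j^2}\Phi(s^{2j})\equiv0\pmod{s^{a-m^2}}.
\]
Each $\Phi(s^{2j})$ with $j\geq m$ has order exactly $m(m-1)$ in $s$. Since $a-m^2>m^2+m(m-1)$, it follows that $h_m(0)=0$. Thus $u^{w_l-q}$ divides $\bar f_l$ whenever $w_l>q$.

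In that case, reduce the equality $A_{c-1}=\sum_i\bar f_iA_{w_i-1}$ modulo $u^{w_l-q}$. The terms with $i\geq l$ disappear, so $w_l-q\leq w_1+\cdots+w_{l-1}$. This inequality is trivial when $w_l\leq q$. By induction, $q+w_1+\cdots+w_r\leq2^rq$. Finally $w_1+\cdots+w_r\geq c$, and $q+c=b+1$.
\end{proof}

\begin{thm}\label{thm-lower}
In each of the following cases, there are $a$ and a basepoint free $U\subseteq R_{a,b}$, with a syzygy $S$ of least bidegree $(0,n)$, such that generating $\syz(I_U)_\nu$ takes at least the stated number of syzygies besides $S$:
\begin{enumerate}
\item[(i)] $\log_2\frac{b+1}{b-n+1}$, if $1\leq n\leq b$;
\item[(ii)] $\log_2(b+1)$, if $b<n\leq2b$;
\item[(iii)] $n-b-1$, if $b+2\leq n\leq2b$.
\end{enumerate}
Consequently, for every $n\leq2b$, some such $U$ needs at least $\theta(b,n)/5$.
\end{thm}

\begin{proof}
(i) Take $a$ and $\xi$ as in Lemma \ref{lem-hankel} with $c=n$. Let
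\[
p=(\alpha_1,\ \alpha_2,\ v^n\alpha_3,\ u^n\alpha_3),\qquad S=(0,0,u^n,-v^n),
\]
where $\alpha_3\in R_{a,b-n}$ is general, and $\alpha_1-\xi$ and $\alpha_2$ are general in $(u^n,v^n)_{a,b}$. Both linear systems are basepoint free, so the $\alpha_i$ have no common zero and Remark \ref{rem-valid} applies. By Proposition \ref{prop-E}, a syzygy $T$ of bidegree at most $\nu$ comes from a unique $(T,h)\in E$. The third entry of $\psi^\top T=\alpha\times h$ reads $v^nT_2+u^nT_3=\alpha_1h_2-\alpha_2h_1$, so $h_2\xi\in(u^n,v^n)$. In bidegree $\nu$, the entry $h_2$ ranges over all of $R_{a-1,n-1}$, and it vanishes on the multiples of $S$. Now apply Lemma \ref{lem-hankel} to the entries $h_2$ of a set of generators.

(ii) Take $a$ and $\xi$ as in Lemma \ref{lem-hankel} with $c=b$, put $k=n-b$, and let
\[
p=\big(\xi+s^{a-1}(s+t)u^b,\ \ s^av^b,\ \ t^av^b-s^au^kv^{b-k},\ \ t^au^b\big),\qquad S=(0,\ u^n,\ u^bv^k,\ -v^n).
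\]
The common zeros of $p_1,p_3$ are $s=u=0$, where $p_2\neq0$, and $t=v=0$, where $p_0\neq0$. If $T\in A^4$ is a syzygy, the coefficient of $s^{a-1}t$ in $T\cdot p$ gives $T_0=0$. The coefficients of $s^a$ and $t^a$ then show that $T\in AS$. Every syzygy satisfies $T_0\xi\in(u^b,v^b,s^a)$. By Lemma \ref{lem-hankel}, it remains to show that $T\mapsto T_0(0,1,u,v)$ maps $\syz(I_U)_\nu$ onto $A_{b-1}$.

Twisted by $(2a-2,b-1)$, the Koszul complex of $p$ resolves the sheaf of syzygies by
\[
0\longrightarrow\O_Y(-a-2,-2b-1)\longrightarrow\O_Y(-2,-b-1)^4\longrightarrow\O_Y(a-2,-1)^6.
\]
By Serre duality, $\syz(I_U)_{2a-2,b-1}$ is dual to the cokernel of $p:R_{0,b-1}^4\to R_{a,2b-1}$. This map is injective since $n>b$, so the dimension is $2ab-2b$. Setting $(s,t)=(0,1)$ therefore maps $\syz(I_U)_\nu$ onto a space of dimension $2b$. Now $p_2$ and $p_3$ become $v^b$ and $u^b$, which have no relation of degree $b-1$. So the first two entries embed that space in $A_{b-1}^2$, and by dimension this embedding is onto.

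(iii) Put $a=n-b$, $m=b-a+1$ and $\beta=\sum_{i=0}^{a-1}(sv)^i(tu)^{a-1-i}$, and let
\[
p=(sv^m\beta,\ tu^m\beta,\ s^au^b,\ t^av^b),\qquad S=(u^bv^a,\ -u^av^b,\ -v^n,\ u^n).
\]
Then $S\cdot p=0$, because $(sv-tu)\beta=s^av^a-t^au^a$. The common zeros of $p_2,p_3$ are $s=v=0$, where $p_1\neq0$, and $t=u=0$, where $p_0\neq0$. Since $a\geq2$, the forms $p_0,p_2,p_3$ are independent over $\K(u,v)$. So every syzygy in $A^4$ is a multiple of $S$.

On the curve $C=V(\beta)$, the forms $p_2,p_3$ have no common zero. A syzygy $T$ of bidegree $(i,j)$ thus satisfies $(T_2,T_3)|_C=\lambda(T)(p_3,-p_2)$ for a unique $\lambda(T)\in H^0(\O_C(i-a,j-b))$, and $\lambda$ is $R$-linear. The resolution $0\to\O_Y(1-a,1-a)\to\O_Y$ of $\O_C$ gives $H^0(\O_C(a-2,-1))=0$. It also identifies $H^0(\O_C(a-1,-2))$ with the kernel of
\[
\beta:\ H^1(\O_Y(0,-a-1))=A_{a-1}^*\longrightarrow H^1(\O_Y(a-1,-2))=\K[s,t]_{a-1}.
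\]
This kernel is zero, since the coefficients of $\beta$ as a form in $s,t$ span $A_{a-1}$. Hence $\lambda$ kills the syzygies of bidegrees $\nu-(1,0)$ and $\nu-(0,1)$, and all of their multiples. The number of generators of bidegree exactly $\nu$ is therefore at least the rank of $\lambda$ on $\syz(I_U)_\nu$.

If $\lambda(T)=0$, then $\beta$ divides $T_2$ and $T_3$. So the kernel of $\lambda$ in bidegree $\nu$ is isomorphic to the kernel of
\[
(sv^m,\ tu^m,\ s^au^b,\ t^av^b):\ R_\nu^2\oplus R_{a,m-1}^2\longrightarrow R_{2a,b+m-1}.
\]
Every monomial of the target is divisible by one of these four. The kernel thus has dimension
\[
4ab+2(a+1)m-(2a+1)(b+m)=2ab-(a-1),
\]
and $\lambda$ has rank $a-1=n-b-1$.

For the last assertion, let $r\geq1$ be the largest applicable bound, rounded up. If $n\leq b$, then $\theta(b,n)\leq1+r$. If $b<n\leq2b$, then $\theta(b,n)\leq1+(r+1)+(r+1)\leq5r$.
\end{proof}

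In particular, in the range $b\geq n+1$ of \cite[6.4]{Weaver25}, no fixed number of syzygies generates the strand, even when $\dim V=2$.

\section{Open questions}\label{sec-questions}

We close with three questions that the results above do not settle.

\begin{quest}
Theorem \ref{thm-upper} holds for all $n$, but our matching examples need $n\leq2b$. What is the order of the worst case when $n>2b$?
\end{quest}

\begin{quest}
The surfaces in Theorem \ref{thm-lower} are very special. Is the number of syzygies needed bounded by an absolute constant when $\alpha$ is general?
\end{quest}

\begin{quest}
Theorem \ref{thm-det} applies to a syzygy of any bidegree. Is there a closed formula like \eqref{eq-Si} for a basis of $N_\nu$ when $S$ is not singly graded?
\end{quest}

\end{document}
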